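\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cf}{\mathcal{F}}
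\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gre}{\epsilon}
\newcommand{\gl}{\lambda}

\begin{document}
\parskip=4pt

\title[Commuting matrices and Schubert varieties]{Commuting matrices and
Hilbert series of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate tangent cones of Schubert varieties in type $A$ to schemes of
commuting matrices on a grid, and obtain Hilbert series formulas which
require no cominuscule or covexillary hypothesis. A point on a Schubert
variety determines an array $\gd$ of ranks and an array $m$ of block sizes.
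If the blocks are large compared with the ranks, we express the Hilbert series
and multiplicity in terms of equivariant classes depending only on $\gd$.
If $\gd$ satisfies a combinatorial inequality, we give an explicit formula
for all block sizes. We also give a subtraction-free formula at every point
of every Schubert variety defined by two rank conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Hilbert series and the multiplicity are among the most basic invariants of
a point on a Schubert variety, and computing them is a long-standing problem
(see \cite{WY23}). They are known in cominuscule flag varieties
\cite{IN09,GK15}, and Graham and Kreiman \cite{GK21} extended the formulas
to cominuscule points of arbitrary Schubert varieties. In this paper we give
formulas in type $A$, in characteristic zero, at points which need not be
cominuscule.

At a cominuscule point, the maximal torus contains a subgroup acting by
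dilations on the tangent space of a slice. The order of vanishing of a function
can then be read off from its weight, so torus-equivariant $K$-theory
determines the Hilbert series. This method is unavailable as soon as three
roots $\ga$, $\gb$, $\ga+\gb$ occur as tangent weights of the slice.

Our starting point is that the order of vanishing becomes visible again when
the slice is written as a quotient. The slice is the quotient by a reductive
group of a scheme of bigraded solutions to the equation $XY-YX=IJ$, and the
powers of its maximal ideal are cut out by the powers of the ideal of entries
of $I$. Passing to the tangent cone therefore degenerates the equation to
$XY=YX$. The sizes of $X$ and $Y$ form an array $\gd$, which records the
difference between the rank function of the Schubert variety $X^w$ and that of
the point $x$. The remaining sizes of $I$ and $J$ form an array $m$, which
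counts the entries of the permutation matrix of $x$ in certain blocks.

We obtain three formulas, collected in Theorem \ref{thm.main}. The first
applies when the commuting scheme is cut out by a regular sequence. We
characterize this by an inequality for multisegments, which involves only
$\gd$, and express the Hilbert series as the constant term of an explicit
product. The second applies to every $\gd$, provided each block size is at
least the sum of two adjacent ranks. The Hilbert series and multiplicity are
then determined, for all such block sizes at once, by the equivariant classes
of the normal cone of the commuting scheme. The third applies at every point of
$X^w$ when $w$ and $w^{-1}$ each have at most two descents, and is a sum of
products of Littlewood--Richardson coefficients and numbers of tableaux. As an
application of the first formula, we show that if $w$ and $x$ differ by a
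transposition, then the tangent cone is a normal toric variety and the
multiplicity is the volume of a root polytope.

These results fall short of a closed formula for all pairs $(w,x)$. In
particular, the classes in the second formula are not evaluated here for
general $\gd$. Some understanding of the normal cone appears unavoidable,
since we show that each of its singularities occurs, up to a smooth factor, on
the tangent cone.

Apart from \cite{GK21}, the closest earlier work is that of Li and Yong
\cite{LY12,LY11}, who used Gr\"obner bases to compute multiplicities and
Hilbert series of covexillary Schubert varieties. In our conventions these are
the $X^w$ with $w$ avoiding $2143$. Anderson, Ikeda, Jeon and Kawago
\cite{AIJK} found the corresponding multiplicities in all classical types. Our
cases overlap with these but are not contained in them; see Example
\ref{ex.twodet}. The equation $XY-YX=IJ$ is the ADHM equation \cite{ADHM}, and
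our quotients are graded quiver varieties of type $A$, whose connection with
Kazhdan--Lusztig theory is well known from work of Nakajima
\cite{Nak01,Nak12}. We claim no novelty for such a presentation of the slice,
although we prove the version we need. What is new is its use to compute
tangent cones.

Section \ref{s.prelim} fixes notation and recalls two results from invariant
theory. Section \ref{s.quot} computes tangent cones of the quotients, without
reference to Schubert varieties. Section \ref{s.slices} identifies slices to
Schubert varieties with these quotients, and Section \ref{s.formulas} deduces
the formulas for Schubert varieties. Examples are given in Section
\ref{s.examples}.

\section{Notation and preliminaries}\label{s.prelim}
\subsection{Tangent cones and Hilbert series}
The ground field $\F$ is algebraically closed of characteristic zero. If $\fa$
is an ideal in a ring $A$, let $\gr_\fa A=\bigoplus_{n \ge 0}\fa^n/\fa^{n+1}$.
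This is the quotient by $\tau$ of the extended Rees algebra
$A[\tau,\tau^{-1}\fa]\subset A[\tau,\tau^{-1}]$. If $\fm$ is the ideal of a
closed point $x$ of $N=\spec A$, then $\spec\gr_\fm A$ is the tangent cone, and
\[
H(N,x)=\sum_{n\ge0}\dim(\fm^n/\fm^{n+1})\,t^n .
\]
The multiplicity $\mult(N,x)$ is the value of $(1-t)^{d}H(N,x)$ at $t=1$, where
$d$ is the dimension of $N$ at $x$.

\subsection{Grids}\label{ss.grids}
Fix positive integers $a,b$. A \emph{vertex} is a pair $v=(i,j)$ with
$0\le i\le a+1$ and $0\le j\le b+1$. It is \emph{interior} if $1\le i\le a$ and
$1\le j\le b$. Vertices are ordered componentwise, and we write $u\to v$ if
$v-u$ is $(1,0)$ or $(0,1)$. A \emph{cell} is a pair $c=(i,j)$ with
$0\le i\le a$ and $0\le j\le b$. We picture it as the unit square with opposite
vertices $c^-=(i,j)$ and $c^+=(i+1,j+1)$. For cells, $c<c'$ means
$c^+\le c'^-$.

Fix vector spaces $H_v$ of dimension $\gd_v$, with $\gd_v=0$ unless $v$ is
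interior, and vector spaces $W_c$ of dimension $m_c$. Let
$G=\prod_v\GL(H_v)$. Let $\cv$ be the space of pairs $(X,Y)$ of endomorphisms
of $\bigoplus H_v$ of bidegrees $(1,0)$ and $(0,1)$. Let $\cf$ be the space of
pairs $(I,J)$ of collections of maps
\[
I_c:W_c\to H_{c^+},\qquad J_c:H_{c^-}\to W_c .
\]
Both $XY-YX$ and $IJ$ lie in $\cz=\bigoplus_c\Hom(H_{c^-},H_{c^+})$. The
\emph{commuting scheme} $C_\gd\subset\cv$ is defined by $XY-YX=0$. These
equations embed the normal cone $\cn_\gd$ of $C_\gd$ in $\cv$ as a closed
subscheme of $\cv\times\cz$, of pure dimension $\dim\cv$.

Finally, let $\fu=\bigoplus_{c<c'}\Hom(W_c,W_{c'})$, and define a $G$-invariant
map $\gamma:\cv\times\cf\to\fu$ by
\[
\gamma_{c'c}=J_{c'}X^{p}Y^{q}I_c,\qquad (p,q)=c'^--c^+ .
\]

\subsection{Invariant theory}\label{ss.invariants}
We use two classical results. The first is the fundamental theorem for
invariants of quivers (see \cite{LP90,Lus98}). Since the grid has no oriented
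cycles, it says that $\F[\cv\times\cf]^G$ is generated by the matrix entries of
the maps $J\omega I$, where $\omega$ is a word in $X$ and $Y$.

The second is the theorem of Kashiwara and Vergne on harmonic polynomials
\cite{KV78}, an instance of Howe duality. Let $S_\ga$ be the Schur functor of a
partition $\ga$, and put $s_\ga(m)=\dim S_\ga(\F^m)$. If
$\ell(\ga)+\ell(\gb)\le\dim U$, let $V_{\gb,\ga}(U)$ be the irreducible
representation of $\GL(U)$ with highest weight
$(\gb_1,\gb_2,\dots,0,\dots,-\ga_2,-\ga_1)$. Let $S$ be the ring of polynomial
functions of a pair of maps $P:H\to U$ and $Q:U\to H'$. Then the ideal of
entries of $QP$ has an equivariant complement
\begin{equation}\label{e.harmonic}
S^{\mathrm{har}}\cong\bigoplus_{\ell(\ga)+\ell(\gb)\le\dim U}
S_\ga H\otimes V_{\gb,\ga}(U)\otimes S_\gb H'^*,
\end{equation}
which generates $S$ as a module over the algebra generated by those entries.
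The summand indexed by $(\ga,\gb)$ has degree $|\ga|$ in $P$ and degree $|\gb|$
in $Q$.

\subsection{Equivariant classes and constant terms}\label{ss.classes}
Write the character of $H_v$ as $\sum_r z_{v,r}$. Let $\G_m$ scale $\cz$ and
act trivially on $\cv$. Restricting the $(G\times\G_m)$-equivariant classes of
$\cn_\gd$ to the origin of $\cv\times\cz$, we obtain
\[
\kappa_\gd=i^*[\co_{\cn_\gd}],\qquad \pi_\gd=i^*[\cn_\gd].
\]
Here $\kappa_\gd$ is a Laurent polynomial in the $z_{v,r}$ and $t$, where $t$
records the degree of a function on $\cz$. It is the alternating sum of the
characters of the generators in an equivariant free resolution. The class
$\pi_\gd$ is a polynomial in the Chern classes of the $H_v$ and the weight $h$
of the $\G_m$-action. Neither class depends on $m$.

If $t$ records the degree in $I$, the character of $\F[\cv\times\cf]$ is
$1/D_m$, where
\[
D_m=\prod_{u\to v}\prod_{r,s}\Big(1-\frac{z_{u,r}}{z_{v,s}}\Big)\cdot
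\prod_c\Big(\prod_r\Big(1-\frac{t}{z_{c^+,r}}\Big)
\prod_r(1-z_{c^-,r})\Big)^{m_c}
\]
and the inverse of each factor is expanded as a geometric series. Each
coefficient is finite. Indeed, the weight of a monomial and its degree in $I$
determine its degree in $J$, and then bound its degree in $X$ and $Y$. For a
Laurent polynomial $\kappa$, define
\[
\Psi_m(\kappa)=\CT_z\Big(\frac{\kappa}{D_m}\prod_v\prod_{r<s}
\Big(1-\frac{z_{v,r}}{z_{v,s}}\Big)\Big),
\]
where $\CT_z$ is the constant term in the variables $z_{v,r}$. By the Weyl
character formula, if a graded $G$-module has character $\kappa/D_m$, then its
invariants have Hilbert series $\Psi_m(\kappa)$.

\section{Tangent cones of quotients}\label{s.quot}
For $\gre\in\{0,1\}$, let $M_\gre=\spec A_\gre\subset\cv\times\cf$ be defined by
\[
XY-YX=\gre IJ .
\]
Write $A=A_1$ and $N=\spec A^G$. Let $\fa\subset A$ be the ideal generated by
the entries of $I$, and let $\ck=\spec\gr_\fa A$, a closed subscheme of
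$M_0=C_\gd\times\cf$. In this section we compute $\ck$, and with it the tangent
cone $\ct$ of $N$ at the origin, in three situations.

\subsection{Lifting the maximal ideal}
Interchanging adjacent letters shows that on $M_\gre$, every word $\omega$ in
$X$ and $Y$ satisfies an identity
\begin{equation}\label{e.straighten}
\omega=X^pY^q+\gre\sum\pm\,\omega'IJ\omega'',
\end{equation}
in which the words $\omega'$ and $\omega''$ are shorter than $\omega$.

\begin{Prop}\label{prop.lift}
The map $\gamma$ embeds $N$ as a closed subscheme of $\fu$. If
$\fm\subset A^G$ is the ideal of $0$, then $\fm^n=(\fa^n)^G$ for all $n$. Hence
\[
\gr_\fm A^G=(\gr_\fa A)^G .
\]
\end{Prop}

\begin{proof}
Since $G$ is linearly reductive, $A^G$ is generated by the entries of the maps
$J\omega I$. By \eqref{e.straighten} and induction on the length of $\omega$,
each entry is a polynomial without constant term in the entries of $\gamma$.
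This proves the first assertion, and shows that the entries of every
$J\omega I$ lie in $\fm$.

The entries of $\gamma$ lie in $\fa$, so $\fm^n\subset(\fa^n)^G$. Conversely,
an element of $(\fa^n)^G$ lifts to an invariant polynomial on $\cv\times\cf$
whose terms have degree at least $n$ in $I$. Each $J\omega I$ is linear in $I$,
so the lift is a linear combination of products of at least $n$ entries of such
maps. Its image lies in $\fm^n$. The last assertion follows because taking
invariants is exact.
\end{proof}

\subsection{Regular arrays}
\begin{Def}
The array $\gd$ is \emph{regular} if $\dim C_\gd=\dim\cv-\dim\cz$, or
equivalently, if the entries of $XY-YX$ form a regular sequence.
\end{Def}

A \emph{decomposition} of $\gd$ is a sequence $\fs_1,\dots,\fs_b$, where
$\fs_j$ is a multiset of intervals in $\{1,\dots,a\}$ covering each $i$ exactly
$\gd_{ij}$ times. Let $e(\fs,\fs')$ be the number of pairs $[p,q]\in\fs$,
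$[p',q']\in\fs'$ with $p<p'\le q+1\le q'$.

\begin{Prop}\label{prop.criterion}
The array $\gd$ is regular if and only if every decomposition satisfies
\begin{equation}\label{e.criterion}
\sum_{j=1}^{b-1}e(\fs_j,\fs_{j+1})\le\sum_{j=1}^{b}e(\fs_j,\fs_j).
\end{equation}
\end{Prop}

\begin{proof}
The operator $X$ makes $\bigoplus_iH_{ij}$ into a representation $B_j$ of the
quiver $1\to2\to\dots\to a$. Such a representation is a direct sum of interval
modules, so the $G$-orbits of operators $X$ correspond to the decompositions of
$\gd$. The standard computation of extensions between interval modules gives
$\dim\Ext^1(B_j,B_k)=e(\fs_j,\fs_k)$. In particular, the orbit has codimension
$\sum_je(\fs_j,\fs_j)$.

For fixed $X$, the solutions $Y$ form the vector space
$\bigoplus_j\Hom(B_j,B_{j+1})$. This is the kernel of $Y\mapsto XY-YX$, and the
cokernel in $\cz$ is $\bigoplus_j\Ext^1(B_j,B_{j+1})$. The part of $C_\gd$ over
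the orbit therefore has dimension
\[
\dim\cv-\dim\cz+\sum_je(\fs_j,\fs_{j+1})-\sum_je(\fs_j,\fs_j).
\]
There are finitely many orbits, and $\dim C_\gd\ge\dim\cv-\dim\cz$ always
holds. The result follows.
\end{proof}

\begin{Thm}\label{thm.regular}
If $\gd$ is regular, then for every $m$ we have $\ck=C_\gd\times\cf$, and
\begin{equation}\label{e.regular}
H(N,0)=\Psi_m\Big(\prod_c\prod_{r,s}
\Big(1-\frac{z_{c^-,r}}{z_{c^+,s}}\Big)\Big).
\end{equation}
\end{Thm}

\begin{proof}
Let $\cR=\F[\cv\times\cf][\tau]/(XY-YX-\tau IJ)$. By hypothesis, $\tau$
followed by the entries of $XY-YX-\tau IJ$ is a regular sequence. It is
homogeneous if $X,Y$ have degree $3$ and $I,J,\tau$ have degree $2$, so it may
be permuted. Thus $\tau$ is not a zero divisor in $\cR$. The substitution
$I\mapsto\tau^{-1}I$ identifies $\cR[\tau^{-1}]$ with $A[\tau,\tau^{-1}]$, and
hence identifies $\cR$ with the extended Rees algebra of $\fa$. Therefore
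$\gr_\fa A=\cR/\tau\cR=A_0$. The Koszul complex computes the character of
$A_0$, and Proposition \ref{prop.lift} gives \eqref{e.regular}.
\end{proof}

\subsection{Thick arrays}
\begin{Def}
The array $m$ is \emph{thick} for $\gd$ if $m_c\ge\gd_{c^-}+\gd_{c^+}$ for
every cell $c$.
\end{Def}

Let $\cf^\circ\subset\cf$ be the open set where each $I_c$ is surjective and
each $J_c$ is injective.

\begin{Lem}\label{lem.flat}
If $m$ is thick, then the map $\cf\to\cz$, $(I,J)\mapsto IJ$, is flat, and
$\cf^\circ$ is dense in every fiber. The restriction to $\cf^\circ$ is smooth
and surjective, with irreducible fibers.
\end{Lem}

\begin{proof}
It suffices to consider one cell. Write $p=\gd_{c^-}$, $q=\gd_{c^+}$ and
$k=m_c$. Every component of a fiber has dimension at least $D=k(p+q)-pq$. The
maps $J$ with kernel of dimension $r$ form a variety of dimension
$kp-r(k-p+r)$. For such a $J$, the solutions of $IJ=Z$, if there are any, form
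an affine space of dimension $q(k-p+r)$. This part of the fiber thus has
dimension at most $D-r(k-p-q+r)$, which is less than $D$ if $r>0$. The same
holds by duality where $I$ is not surjective. So $\cf^\circ$ is dense in each
fiber, and the map is flat, since it is a map of smooth varieties with fibers of
the expected dimension. Where $J$ is injective, $I\mapsto IJ$ is surjective.
Hence the map is smooth there, and this part of each fiber is an affine bundle
over the variety of injective maps $J$.
\end{proof}

Assume $m$ is thick. Call $(X,Y,I,J)$ \emph{stable} if $\bigoplus H_v$ is
spanned by the images of $X$, $Y$ and $I$. The stable triples $(X,Y,I)$ form a
principal $G$-bundle over a tower $\cy$ of Grassmann bundles. To construct
$\cy$, treat the interior vertices $v=c^+$ in increasing order, and at each one
choose a quotient $\ch_v$ of rank $\gd_v$ of
$W_c\oplus\ch_{v-(1,0)}\oplus\ch_{v-(0,1)}$. Let $\pi_\gd(\ch)$ be the class on
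$\cy$ obtained from $\pi_\gd$ by substituting $\ch_v$ for $H_v$ and $1$ for $h$.

\begin{Thm}\label{thm.thick}
Let $\gd$ be arbitrary and let $m$ be thick. Then $\ck=\cn_\gd\times_\cz\cf$,
and
\begin{equation}\label{e.thick}
H(N,0)=\Psi_m(\kappa_\gd),\qquad
\mult(N,0)=\int_\cy\frac{\pi_\gd(\ch)}{\prod_c c_{\bullet}(\ch_{c^-}^*)^{m_c}},
\end{equation}
where $c_\bullet$ denotes the total Chern class. Moreover, there is a principal
$G$-bundle over a dense open subscheme of $\ct$ which maps smoothly onto
$\cn_\gd$ with irreducible fibers.
\end{Thm}

\begin{proof}
Let $\cR\subset\F[\cv][\tau,\tau^{-1}]$ be the extended Rees algebra of the
ideal of $C_\gd$. It is an $\F[\cz]$-algebra via $Z\mapsto\tau^{-1}(XY-YX)$.
Put $\cR'=\cR\otimes_{\F[\cz]}\F[\cf]$. By the flatness in Lemma
\ref{lem.flat}, $\tau$ is not a zero divisor in $\cR'$. We have
\[
\cR'[\tau^{-1}]=\F[\cv\times\cf][\tau,\tau^{-1}]/(XY-YX-\tau IJ),
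\]
and $\cR'$ is generated by $\tau$ and the entries of $X,Y,I,J$. As before, the
substitution $I\mapsto\tau^{-1}I$ identifies $\cR'$ with the extended Rees
algebra of $\fa$. Setting $\tau=0$ gives $\ck=\cn_\gd\times_\cz\cf$. By
flatness, an equivariant free resolution of $\co_{\cn_\gd}$ on $\cv\times\cz$
pulls back to one of $\co_\ck$ on $\cv\times\cf$. So $\gr_\fa A$ has character
$\kappa_\gd/D_m$, and Proposition \ref{prop.lift} gives the Hilbert series.

Let $\ck^\circ=\cn_\gd\times_\cz\cf^\circ$. By Lemma \ref{lem.flat} it is dense
in $\ck$, and maps smoothly onto $\cn_\gd$ with irreducible fibers. If
$c^+=v=c'^-$, then $\gamma_{c'c}=J_{c'}I_c$ has rank $\gd_v$ exactly when $I_c$
is surjective and $J_{c'}$ is injective. So $\ck^\circ$ is the inverse image of
a dense open subscheme $\ct^\circ$ of the affine quotient $\ct$, and
$\ct^\circ$ is the categorical quotient of $\ck^\circ$. Since $\ck^\circ$
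consists of stable points, it is a principal $G$-bundle over this quotient.
This proves the last assertion, and shows that $\ct$ has pure dimension
\begin{equation}\label{e.dim}
d=\dim\cv-\dim\cz+\dim\cf-\dim G .
\end{equation}

Let $\widetilde\ct$ be the quotient by $G$ of the stable locus of $\ck$. It is
a closed subscheme of the total space of the bundle
$\mathcal{J}=\bigoplus_c\Hom(\ch_{c^-},W_c)$ on $\cy$. It is the geometric
invariant theory quotient of $\ck$ for the product of the determinant
characters, so $\widetilde\ct\to\ct$ is projective \cite{Kin94}. This map is an
isomorphism over $\ct^\circ$, whose inverse image is dense. It therefore pushes
$[\widetilde\ct]$ forward to $[\ct]$. Let $\G_m$ act by scaling $J$. This
induces dilation on $\ct$ and scales $\cz$, and its fixed locus in
$\mathcal{J}$ is $\cy$. By flat pullback, the equivariant class of
$\widetilde\ct$ in $\mathcal{J}$ is $\pi_\gd$. The equivariant multiplicity of
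the cone $\ct$ at its vertex is $\mult(N,0)/h^d$, so localization
\cite{Bri97,EG98} gives
\[
\frac{\mult(N,0)}{h^d}=\int_\cy
\frac{\pi_\gd}{c^{\G_m}_{\mathrm{top}}(\mathcal{J})}.
\]
Setting $h=1$ yields the formula for the multiplicity.
\end{proof}

\subsection{A single square}
Suppose $a=b=2$. Let $U'=H_{21}\oplus H_{12}$ and $U=U'\oplus W_{11}$. For a
representation $V$ of $\GL(U')$, put
\[
\Phi(V)=\sum_{\gl,\mu,\gl',\mu'}t^{|\gl|+|\gl'|}\,
s_\gl(m_{10})\,s_\mu(m_{21})\,s_{\gl'}(m_{01})\,s_{\mu'}(m_{12})\,
n^V_{\gl\mu\gl'\mu'},
\]
where $n^V_{\gl\mu\gl'\mu'}$ is the dimension of the space of
$\GL(H_{21})\times\GL(H_{12})$-invariants in
\[
V\otimes S_\gl H_{21}^*\otimes S_\mu H_{21}\otimes
S_{\gl'}H_{12}^*\otimes S_{\mu'}H_{12}.
\]
For irreducible $V$, this is a sum of products of Littlewood--Richardson
coefficients. Let $k^{\gb,\ga}_{\gb',\ga'}$ be the multiplicity of
$V_{\gb',\ga'}(U')$ in the restriction of $V_{\gb,\ga}(U)$ to $\GL(U')$. It
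counts the trapezoidal Gelfand--Tsetlin patterns whose extreme rows are the two
highest weights.

\begin{Thm}\label{thm.square}
If $a=b=2$, then for every $\gd$ and every $m$,
\begin{equation}\label{e.square}
H(N,0)=\sum t^{|\ga|+|\gb|-|\gb'|}\,s_\ga(m_{00})\,s_\gb(m_{22})\,
k^{\gb,\ga}_{\gb',\ga'}\,\Phi\big(V_{\gb',\ga'}(U')\big).
\end{equation}
The sum is over partitions with $\ell(\ga)\le\gd_{11}$,
$\ell(\gb)\le\gd_{22}$, $\ell(\ga)+\ell(\gb)\le\dim U$ and
$\ell(\ga')+\ell(\gb')\le\dim U'$.
\end{Thm}

\begin{proof}
Only the cell $(1,1)$ imposes an equation. Let $P'=(X,Y):H_{11}\to U'$ and
$Q'=(-Y,X):U'\to H_{22}$, and extend these to $P=(P',J_{11}):H_{11}\to U$ and
$Q=(Q',-I_{11}):U\to H_{22}$. The equation becomes $QP=0$. Thus $A$ is a
polynomial ring over $A'=\F[P,Q]/(QP)$, in the entries of
$I_{00},I_{10},I_{01},J_{21},J_{12},J_{22}$, and $A'$ is isomorphic as a
representation to \eqref{e.harmonic}.

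Let $\fa'\subset A'$ be the ideal of entries of $I_{11}$, which is stable under
$\GL(H_{11})\times\GL(U')\times\GL(H_{22})$. Let $B$ be the
$\GL(U')$-isotypic component of type $V_{\gb',\ga'}(U')$ in the part of $A'$ of
degree $q$ in $Q$, and put $n=q-|\gb'|$. We claim that
\[
B\subset\fa'^{\,n},\qquad B\cap\fa'^{\,n+1}=0 .
\]
Apply the theorem of Kashiwara and Vergne to $(P',Q')$. It shows that $B$ is
spanned by products of a harmonic polynomial of degree $|\gb'|$ in $Q'$, some
entries of $J_{11}$, and a total of $n$ entries of $Q'P'$ and $I_{11}$. Since
$Q'P'=I_{11}J_{11}$ in $A'$, these products lie in $\fa'^{\,n}$. On the other
hand, the part of $\fa'^{\,n+1}$ of degree $q$ in $Q$ is the image of a space of
polynomials of degree less than $|\gb'|$ in $Q'$. By the same theorem,
$V_{\gb',\ga'}(U')$ does not occur there. This proves the claim.

Hence $\gr_{\fa'}A'$ is the direct sum of the representations
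$S_\ga H_{11}\otimes V_{\gb',\ga'}(U')\otimes S_\gb H_{22}^*$, each taken
$k^{\gb,\ga}_{\gb',\ga'}$ times and placed in degree $|\gb|-|\gb'|$. Decompose
the functions of the other six maps by the Cauchy formula, and take
$G$-invariants. The map $I_{00}$ contributes $t^{|\ga|}s_\ga(m_{00})$, the map
$J_{22}$ contributes $s_\gb(m_{22})$, and the other four contribute
$\Phi(V_{\gb',\ga'}(U'))$. Proposition \ref{prop.lift} completes the proof.
\end{proof}

\section{Schubert varieties and slices}\label{s.slices}
\subsection{Background}\label{ss.background}
Let $B$ and $B^-$ be the upper and lower triangular subgroups of $\GL_n$. The
matrix of $w\in S_n$ has its ones in positions $(w(s),s)$. Let
$X^w=\overline{B^-wB/B}$, and let
\[
r_w(p,k)=\#\{s\le k: w(s)\le p\}.
\]
Choose integers
\[
0=k_0<k_1<\dots<k_{a+1}=n,\qquad n=p_0>p_1>\dots>p_{b+1}=0
\]
such that the $k_i$ include the descents of $w$ and the $p_j$ include the
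descents of $w^{-1}$. We call these \emph{cuts} for $w$. By a theorem of Fulton
\cite{Ful92}, $X^w$ is defined as a reduced scheme by the minors of size
$r_w(p_j,k_i)+1$ of the upper left $p_j\times k_i$ submatrices, since the
positions $(p_j,k_i)$ include the essential set of $w$.

\begin{Def}\label{def.arrays}
Given $x\ge w$ and cuts for $w$, put
\[
\gd_{ij}=r_w(p_j,k_i)-r_x(p_j,k_i).
\]
Say that $s\in\{1,\dots,n\}$ lies in the cell $(i,j)$ if $k_i<s\le k_{i+1}$ and
$p_j\ge x(s)>p_{j+1}$. Let $W_c\subset\F^n$ be spanned by the basis vectors
whose indices lie in $c$, and let $m_c=\dim W_c$.
\end{Def}

The integers $\gd_v$ are nonnegative, and vanish unless $v$ is interior. The
variety $X^w$ is stable under permutations of the rows within each block, and
is the inverse image of a subvariety of the variety of partial flags of
dimensions $k_1,\dots,k_a$. So $H(X^w,x)$ depends only on the double coset of
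$x$ under the two groups of block permutations, as do $\gd$ and $m$. We may
therefore assume that $x$ is minimal in this double coset. Then $s<s'$ and
$x(s)>x(s')$ hold exactly when the cell of $s$ is less than the cell of $s'$.
Hence $g\mapsto x(1+g)B$ identifies $\fu$ with $BxB/B$.

Let $N^w_x\subset\fu$ be the scheme-theoretic intersection of $X^w$ with
$BxB/B$. By \cite[Lemma A.4]{KL79} (see also \cite{WY08}), a neighborhood of
$xB$ in $X^w$ is the product of $N^w_x$ with an affine space. In particular,
$N^w_x$ is reduced, $\mult(X^w,x)=\mult(N^w_x,0)$, and
\begin{equation}\label{e.product}
H(X^w,x)=\frac{H(N^w_x,0)}{(1-t)^{d'}},\qquad
d'=\binom n2-\sum_{c<c'}m_cm_{c'} .
\end{equation}

\subsection{Slices as quotients}
For a vertex $v=(i,j)$, consider the sets of cells
\[
L=\{c:c^+\le v\},\qquad R=\{c:c^-\ge v\},\qquad
E=\{(i',j'):i'<i,\ j'\ge j\}.
\]
We use them as subscripts for submatrices. For $g\in\fu$, define
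\[
S^\gre_v(g)=g_{RL}-\gre\,g_{RE}(1+\gre g_{EE})^{-1}g_{EL}.
\]
The inverse exists because $g_{EE}$ is nilpotent. Up to the order of its rows
and columns, the upper left $p_j\times k_i$ submatrix of $x(1+g)$ is
\[
\begin{pmatrix}g_{EL}&1+g_{EE}\\ g_{RL}&g_{RE}\end{pmatrix},
\]
and $1+g_{EE}$ has size $r_x(p_j,k_i)$. Thus the ideal of $N^w_x$ is generated
by the minors of size $\gd_v+1$ of the Schur complements $S^1_v(g)$.

The proof of the next lemma adapts the construction of minimal realizations in
linear systems theory.

\begin{Lem}\label{lem.realize}
Let $\gre\in\{0,1\}$.

$(1)$ Over the ring $A_\gre$, the matrix $S^\gre_v(\gamma)$ factors through
$H_v$.

$(2)$ A point $g\in\fu$ lies in $\gamma(M_\gre)$ if and only if
$\rank S^\gre_v(g)\le\gd_v$ for all $v$.
\end{Lem}

\begin{proof}
Let $v=(i,j)$. Define $\varphi_v:\bigoplus_{c\in L}W_c\to H_v$ and
$\psi_v:H_v\to\bigoplus_{c\in R}W_c$ to have components $X^pY^qI_c$ and
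$J_cX^pY^q$ respectively, with exponents determined by the bidegrees. We show
that
\begin{equation}\label{e.factor}
S^\gre_v(\gamma)=\psi_v\varphi_v .
\end{equation}
The Leibniz rule for commutators gives
\begin{equation}\label{e.leibniz}
X^pY^q=Y^qX^p+\gre\sum_{\substack{p'+p''=p-1\\q'+q''=q-1}}
X^{p'}Y^{q'}IJ\,Y^{q''}X^{p''}.
\end{equation}
For $c=(i_0,j_0)\in L$, let $I'_c=Y^{j-j_0-1}I_c$. For $e=(i_1,j_1)\in E$, let
\[
f_{ec}=J_eY^{j_1-j}X^{i_1-i_0-1}I'_c\quad\text{if } i_1>i_0,
\]
and let $f_{ec}=0$ otherwise. Take $c'=(i_2,j_2)\in E\cup R$ with $i_2>i_0$.
Put $i'=\min(i,i_2)$, $p=i'-i_0-1$ and $q=j_2-j$, so that
\[
\gamma_{c'c}=J_{c'}X^{i_2-i'}\,X^pY^q\,I'_c .
\]
Substitute \eqref{e.leibniz}. The first term gives $f_{c'c}$ if $c'\in E$, and
$(\psi_v\varphi_v)_{c'c}$ if $c'\in R$. The other terms are
$\gre\gamma_{c'e}f_{ec}$, for the cells $e=(i_1,j_1)$ with $i_0<i_1<i'$ and
$j\le j_1<j_2$. For all other $e\in E$, this product is zero. Hence
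\[
\gamma_{EL}=(1+\gre\gamma_{EE})f,\qquad
\gamma_{RL}=\psi_v\varphi_v+\gre\gamma_{RE}f ,
\]
the blocks with $i_2\le i_0$ being zero on both sides. Eliminating $f$ proves
\eqref{e.factor}. This gives (1), and the necessity of the condition in (2).
The computation did not use the dimensions of the spaces $H_v$.

Now let $g\in\fu$ satisfy the rank conditions. For every vertex $v$, put
$\widetilde H_v=\bigoplus_{c^+\le v}W_c$. Let $X$ and $I$ be the inclusions.
For $\xi\in\widetilde H_{ij}$, let $(g\xi)_c$ denote the component of $g\xi$ in
$W_c$, and set
\[
J_{(i,j)}\xi=(g\xi)_{(i,j)},\qquad
Y\xi=\xi-\gre\sum_{i'<i}(g\xi)_{(i',j)}\in\widetilde H_{i,j+1}.
\]
(Maps whose targets lie outside the grid are zero.) Then
$(XY-YX)\xi=\gre(g\xi)_{(i,j)}=\gre IJ\xi$. If $c=(i_0,j_0)$, then
$g_{(i',j),c}=0$ for $i'\le i_0$, so $Y^qI_c$ is the inclusion of $W_c$. It
follows that $\gamma=g$ and that $\varphi_v$ is the identity. By
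\eqref{e.factor}, $\psi_v=S^\gre_v(g)$.

By \eqref{e.straighten} and induction on length, $J\omega$ vanishes on
$\ker\psi_v$ for every word $\omega$. So $\bigoplus_v\ker\psi_v$ is stable under
$X$ and $Y$ and is killed by $J$. Passing to the quotient, we get a solution
with the same $\gamma$ on spaces of dimensions $\rank S^\gre_v(g)\le\gd_v$.
Adding summands on which all maps are zero gives a point of $M_\gre$ over $g$.
\end{proof}

\begin{Prop}\label{prop.slice}
For the arrays of Definition \ref{def.arrays}, we have $N=N^w_x$ as closed
subschemes of $\fu$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem.realize}(1), the generators of the ideal of $N^w_x$ vanish in
$A$, so $N$ is a closed subscheme of $N^w_x$. By Lemma \ref{lem.realize}(2), it
contains every closed point of $N^w_x$. As $N^w_x$ is reduced, the two are
equal.
\end{proof}

\section{Hilbert series of Schubert varieties}\label{s.formulas}
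\subsection{Hilbert series and multiplicity formulas}
\begin{Thm}\label{thm.main}
Let $w\le x$ in $S_n$. Choose cuts for $w$, let $\gd$ and $m$ be as in
Definition \ref{def.arrays}, and let $d'=\binom n2-\sum_{c<c'}m_cm_{c'}$.

$(1)$ If every decomposition of $\gd$ satisfies \eqref{e.criterion}, then
\[
H(X^w,x)=\frac1{(1-t)^{d'}}\,\Psi_m\Big(\prod_c\prod_{r,s}
\Big(1-\frac{z_{c^-,r}}{z_{c^+,s}}\Big)\Big).
\]

$(2)$ If $m_c\ge\gd_{c^-}+\gd_{c^+}$ for all cells $c$, then
\[
H(X^w,x)=\frac{\Psi_m(\kappa_\gd)}{(1-t)^{d'}},\qquad
\mult(X^w,x)=\int_\cy
\frac{\pi_\gd(\ch)}{\prod_c c_{\bullet}(\ch_{c^-}^*)^{m_c}} .
\]

$(3)$ If $a=b=2$, then $(1-t)^{d'}H(X^w,x)$ is the right side of
\eqref{e.square}, for every $x\ge w$.
\end{Thm}

\begin{proof}
Combine \eqref{e.product} and Proposition \ref{prop.slice} with Proposition
\ref{prop.criterion} and Theorems \ref{thm.regular}, \ref{thm.thick} and
\ref{thm.square}.
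\end{proof}

For $n\ge3$, cuts as in (3) exist exactly when $w$ and $w^{-1}$ each have at
most two descents. This includes every $w$ whose essential set has at most two
elements.

The hypothesis of (1) has a geometric meaning. Let $N_0\subset\fu$ be the set
defined by the linearized conditions $\rank g_{RL}\le\gd_v$. It is the first
approximation to the tangent cone of the slice.

\begin{Cor}\label{cor.linear}
If $\gd$ is regular, then the tangent cone of $N^w_x$ at $0$ has underlying set
$N_0$. If $m$ is thick, the converse holds.
\end{Cor}

\begin{proof}
By Lemma \ref{lem.realize}, $N_0=\gamma(C_\gd\times\cf)$, so the first statement
follows from Theorem \ref{thm.regular}. Suppose $m$ is thick. On
$C_\gd\times\cf^\circ$, the blocks $J_{c'}I_c$ of $\gamma$ determine $(I,J)$ up
to a unique element of $G$, and the blocks $JXI$ and $JYI$ then determine $X$
and $Y$. Hence $\dim N_0\ge\dim C_\gd+\dim\cf-\dim G$. If $N_0$ is the
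underlying set of the tangent cone, comparison with \eqref{e.dim} shows that
$\gd$ is regular.
\end{proof}

\subsection{Edges of the Bruhat graph}
Let $s_0<s_1$ with $x(s_0)>x(s_1)$, and let $w$ be obtained from $x$ by
interchanging these two values. Put
\[
\Pi=\{s: s_0\le s\le s_1,\ x(s_0)\ge x(s)\ge x(s_1)\}.
\]
Let $\Gamma$ be the bipartite graph with left vertices $\Pi\setminus\{s_1\}$,
right vertices $\Pi\setminus\{s_0\}$, and an edge $(s,s')$ whenever $s<s'$ and
$x(s)>x(s')$. It is connected. Its \emph{edge ring} is the algebra generated by
the monomials $y_sy'_{s'}$ for the edges $(s,s')$, and its \emph{root polytope}
is the convex hull of their exponent vectors.

\begin{Thm}\label{thm.edge}
Using all possible cuts, the tangent cone of $N^w_x$ at $0$ is the spectrum of
the edge ring of $\Gamma$. In particular, the tangent cone of $X^w$ at $x$ is
normal and Cohen--Macaulay. The multiplicity is the normalized volume of the
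root polytope, which is the number of distinct left degree vectors of spanning
trees of $\Gamma$.
\end{Thm}

\begin{proof}
Here $k_i=i$ and $p_j=n-j$. The array $\gd$ equals $1$ on the rectangle
$s_0\le i<s_1$, $n-x(s_0)<j\le n-x(s_1)$, and $0$ elsewhere. So $G$ is a torus.
The coordinates on $\cf$ are scalars $I_s$ for $s\in\Pi\setminus\{s_1\}$ and
$J_s$ for $s\in\Pi\setminus\{s_0\}$.

The exponent vector of a monomial on $\cv$ is a nonnegative flow on the edges
of the rectangle, and its weight is the divergence of the flow. We claim that
monomials $f,f'$ of equal weight are equal on $C_\gd$. The difference of their
flows is a cycle, so it has the form $\sum_c n_c\,\partial c$. Here $c$ runs
over the cells inside the rectangle, and $\partial c$ is the sum of the bottom
and right edges minus the sum of the left and top edges. Put $n_c=0$ for other
cells. If $f\ne f'$, we may assume that $\max n_c>0$. Among the cells $(i,j)$
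attaining the maximum, choose one with $i-j$ largest. On its bottom and right
edges, the exponent of $f$ exceeds that of $f'$, and so is positive. We can
therefore apply the relation $XY=YX$ for this cell to $f$. This decreases
$\sum|n_c|$, and the claim follows by induction.

No monomial vanishes at the point of $C_\gd$ with all coordinates $1$. So
$\F[C_\gd]$ is the algebra of the semigroup of weights of monomials. Its
dimension is one less than the number of vertices of the rectangle, which is
$\dim\cv-\dim\cz$ by Euler's formula. Thus $\gd$ is regular, and by Theorem
\ref{thm.regular} the ring of the tangent cone is $\F[C_\gd\times\cf]^G$. By the
claim, an invariant monomial in this ring is determined by its factors $I_s$ and
$J_s$. Hence setting the coordinates of $X$ and $Y$ equal to $1$ is injective on
invariants. The image is generated by the images $I_sJ_{s'}$ of the entries of
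$\gamma$, so it is the edge ring.

The edge ring of a bipartite graph is normal and Cohen--Macaulay \cite{SVV94},
and its degree is the normalized volume of the root polytope. The description of
this volume by spanning trees is due to Postnikov \cite[Section 12]{Pos09}.
\end{proof}

\section{Examples}\label{s.examples}
Permutations are written in one-line notation.

\begin{example}
Let $a=b=2$, with $\gd_{11}=\gd_{22}=1$ and $\gd_{12}=\gd_{21}=0$. Let
$m_{00}=m_{22}=1$ and $m_{11}=k\ge2$, with all other $m_c$ zero. Then $m$ is
thick, and $N$ is a nondegenerate quadric cone in $2k$ variables. Here $\cv=0$
and $\cn_\gd$ is the origin of the line $\cz$, so $\gd$ is not regular and
$\pi_\gd=h+c_1(H_{22})-c_1(H_{11})$. The variety $\cy$ is $\mathbb{P}^{k-1}$,
with $\ch_{11}$ trivial and $\ch_{22}=\co(1)$. If $\zeta$ is the hyperplane
class, \eqref{e.thick} gives the expected multiplicity
$\int_\cy(1+\zeta)/(1-\zeta)=2$.
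\end{example}

\begin{example}\label{ex.twodet}
Let $w=132546$ and $x=563412$, with cuts at $2$ and $4$. Then
$m_{00}=m_{11}=m_{22}=2$, $\gd_{11}=\gd_{22}=2$ and $\gd_{12}=\gd_{21}=1$. The
slice consists of the triples of $2\times2$ matrices $(g_1,g_2,g_3)$ with
\[
\det g_3=\det(g_3-g_2g_1)=0 .
\]
Its tangent space is all of $\fu$, so $x$ is not cominuscule in $X^w$ in the
sense of \cite{GK21}. Also $w$ contains the pattern $2143$, so
\cite{LY12,LY11} do not apply. Theorem \ref{thm.main}(3) gives
\[
H(N^w_x,0)=\sum_{\ell(\ga),\ell(\gb)\le2}\ \sum_{l\ge0}
t^{|\ga|+|\gb|-l}\,s_\ga(2)\,s_\gb(2)\,k^{\gb,\ga}_{(l),(l)}
=1+12t+77t^2+\cdots .
\]
This small case can be checked directly. The two equations have the same
initial form, and the tangent cone is the complete intersection of $\det g_3$
with the cubic initial form of their difference. So
$H(N^w_x,0)=(1+t)(1+t+t^2)/(1-t)^{10}$, and the multiplicity is $6$.
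\end{example}

\begin{example}
Keep $w=132546$ and take $x=632541$, which differs from $w$ by a
transposition. After its leaves are removed, the graph $\Gamma$ consists of two
$4$-cycles with a common edge. Its edge ring is a complete intersection of two
quadrics, so Theorem \ref{thm.edge} gives $H(X^w,x)=(1+t)^2/(1-t)^{13}$.
\end{example}

\begin{example}
Suppose $a=2$, so that $X^w$ comes from a two-step flag variety, and suppose
that $\eta_j=\gd_{2j}-\gd_{1j}$ is nonincreasing for $1\le j\le b$. We show that
$\gd$ is regular. Write $\eta_j=\eta_j^+-\eta_j^-$ for the positive and negative
parts. In any decomposition, $\fs_j$ contains $\nu_j+\eta_j^-$ copies of $[1,1]$
and $\nu_j+\eta_j^+$ copies of $[2,2]$, for some $\nu_j\ge0$. Monotonicity gives
$\eta_j^-\eta_{j+1}^+=0$, $\eta_{j+1}^+\le\eta_j^+$ and
$\eta_j^-\le\eta_{j+1}^-$. Therefore
\[
\sum_{j<b}(\nu_j+\eta_j^-)(\nu_{j+1}+\eta_{j+1}^+)
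\le\sum_{j<b}\nu_j\nu_{j+1}+\sum_{j}\nu_j|\eta_j|
\le\sum_j\nu_j(\nu_j+|\eta_j|),
\]
which is \eqref{e.criterion}. So Theorem \ref{thm.main}(1) applies, with no
bound on $b$ or on the ranks, and no condition on the block sizes.
\end{example}

\end{document}
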